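\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Set}[Thm]{Set-up}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}

\def\cit{{\mathbb C}}
\def\qit{{\mathbb Q}}
\def\zit{{\mathbb Z}}
\def\E{{\mathcal E}}
\def\U{{\mathcal U}}
\def\X{{\mathcal X}}

\title[Non-divisible cycles on products of elliptic curves]{Non-divisible cycles on products of elliptic curves: a topological proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Diaz's theorem that a product of $n\geq 3$ very general complex elliptic curves has infinite Chow groups modulo every prime, in every codimension from $2$ to $n-1$. The cycles come from an elliptic pencil on a Kummer surface and are told apart by their action on a holomorphic $2$-form. Their non-divisibility follows from the existence of real $3$-tori that avoid a given divisor. Neither $p$-adic Hodge theory nor the Merkurjev--Suslin theorem is used.
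\end{abstract}
\maketitle

\section{Introduction}
\noindent Schoen \cite{S2} discovered that the Chow group of a smooth complex projective variety can be infinite modulo a prime $\ell$. His example is the cube of the Fermat cubic, with $\ell\equiv 1 \pmod 3$; he also studied the cube of a general elliptic curve \cite{S1}. For a very general principally polarized Abelian threefold, infinitude was proved by Rosenschon and Srinivas \cite{RS} for large $\ell$ and by Totaro \cite{T} for all $\ell$. The purpose of this note is to give a simpler proof of the corresponding theorem of Diaz for products of very general elliptic curves (\cite{D} Theorem 1.1). We state it with the generality assumption made explicit.

\begin{Thm}\label{main} Let $n\geq 3$, and let $E_{1},\ldots,E_{n}$ be complex elliptic curves such that $j(E_{1})$, $j(E_{2})$, $j(E_{3})$ are algebraically independent over $\qit$. Then
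\[ CH^{d}(E_{1}\times\dots\times E_{n})\otimes\zit/\ell \]
is infinite for every prime $\ell$ and every $d$ with $2\leq d\leq n-1$.
\end{Thm}

\noindent The essential case is $n=3$, $d=2$. The proof in \cite{D}, which is set in a more general framework than ours, has three parts. Torsion in $CH^{2}$ is controlled by the $p$-adic theorem of Bloch and Esnault \cite{BE} together with the Merkurjev--Suslin theorem. A Ceresa-type cycle is shown to have a non-torsion Abel--Jacobi class, using theorems of Bloch--Srinivas and of Bloch on the Fermat quartic. Finally, its translates under isogenies are separated by means of fields of definition and the Borel density theorem. In later work on Schoen's example, Scavia \cite{Sc} replaces the Bloch--Esnault theorem by a result proved with prismatic cohomology, and again uses Merkurjev--Suslin.

We use none of these results. We keep $A=E_{1}\times E_{2}$ fixed and let the third curve move in an elliptic surface $\E\to S$. A codimension $2$ cycle $Z$ on $A\times\E$ then has a K\"unneth component
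\[ \theta(Z)\in H^{1}(E_{1},\zit)\otimes H^{1}(E_{2},\zit)\otimes H^{2}(\E,\zit). \]
In \S\ref{sec-crit} we show that if $Z$ is divisible by $m$ in the Chow group of the fiber $A\times E_{3}$, then $\theta(Z)$ is divisible by $m$. The reason is that the relation expressing divisibility takes place on a divisor, and every class in $H_{1}(E_{1})\otimes H_{1}(E_{2})\otimes H_{1}(E_{3})$ can be moved off that divisor (\S\ref{sec-tori}). It remains to find arbitrarily many cycles with independent $\theta(Z)$. In \S\ref{sec-kummer} we choose $\E$ so that it dominates the Kummer surfaces of many Abelian surfaces isogenous to $A$. The resulting correspondences carry the $2$-form of $A$ to explicit $2$-forms on $\E$, whose independence can be read off from their formulas.

Several of the ideas are borrowed. That a bound on coniveau with finite coefficients leads to non-divisibility is the principle of \cite{BE}, and detecting a cycle on a fiber by its class on the total space goes back to Griffiths \cite{Gr}. Proposition \ref{tori} is a homological variant of a theorem of Gabber \cite{Ga}, who showed by degenerating the curves that a cup product of non-zero classes in the groups $H^{1}(E_{i},\zit/\ell)$ survives in the function field of the product. We prove it directly, by the usual argument that the amoeba of a hypersurface has non-empty complement (cf.\ \cite{GKZ} Chapter 6). The use of isogenies to move a branch locus is due to Nori \cite{N}. The elliptic pencil of \S\ref{sec-kummer} is the one of type $\mathcal{J}_{6}$ in Oguiso's classification; see Kuwata--Shioda \cite{KS} \S2.4. The curves lying over its fibers are genus $3$ curves with three elliptic quotients, as in \cite{BST} and \cite{D}.

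\begin{Rem} Algebraically trivial cycles form a divisible group. So Propositions \ref{crit} and \ref{many} also show directly that the Griffiths group of $E_{1}\times E_{2}\times E_{3}$ has infinite rank.
\end{Rem}

\subsection*{Convention} All varieties are defined over subfields of $\cit$. Homology and cohomology are the singular groups of the space of complex points. Chow groups are taken over $\cit$ unless another field is indicated, and $G/m$ stands for $G\otimes\zit/m$.

\section{Vanishing tori}\label{sec-tori}

\begin{Not} Put $\Lambda=\mathbb{A}^{1}_{\qit}\setminus\{0,1\}$. The Legendre family $L\to\Lambda$ has as fibers the projective curves
\[ L_{\lambda}:\quad y^{2}=x(x-1)(x-\lambda). \]
Let $\X=L\times L\times L\to\Lambda^{3}$. For $\lambda=(\lambda_{1},\lambda_{2},\lambda_{3})\in\Lambda^{3}(\cit)$, we consider the K\"unneth summand
\[ V_{\lambda}:=H_{1}(L_{\lambda_{1}},\zit)\otimes H_{1}(L_{\lambda_{2}},\zit)\otimes H_{1}(L_{\lambda_{3}},\zit)\subset H_{3}(\X_{\lambda},\zit). \]
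\end{Not}

\begin{Prop}\label{tori} Let $\U\subset\X$ be a non-empty Zariski open subset defined over $\qit$. There is a non-empty Zariski open subset $B\subset\Lambda^{3}$, defined over $\qit$, such that
\begin{enumerate}[label=(\alph*)]
\item\label{bundle} $\U|_{B}\to B$ is a topological fiber bundle;
\item\label{image} the image of $H_{3}(\U_{\lambda},\zit)\to H_{3}(\X_{\lambda},\zit)$ contains $V_{\lambda}$ for all $\lambda\in B(\cit)$.
\end{enumerate}
\end{Prop}
\begin{proof} By resolution of singularities over $\qit$, we can write $\U$ as the complement of a simple normal crossings divisor in a smooth variety that is projective over $\Lambda^{3}$. Choose $B$ so that this variety and all intersections of components of the divisor are smooth over $B$. Then \ref{bundle} follows from Ehresmann's theorem. In particular, the images in \ref{image} form a local subsystem $I$ of the local system of the groups $H_{3}(\X_{\lambda},\zit)$ on $B(\cit)$.

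For real $u\in(0,1)$, the preimages of the segments $[0,u]$ and $[u,1]$ of the $x$-line are loops in $L_{u}$ that cross once. Their classes $\delta_{0},\delta_{1}$ are therefore a basis of $H_{1}(L_{u},\zit)$. We extend this basis by parallel transport to the strip $\Omega=\{0<\operatorname{Re}u<1\}$. If $e\in\{0,1\}$, $u\in(0,1)$ and $|u-e|<r<1$, then the circle $|x-e|=r$ encloses exactly the two branch points $e$ and $u$, and it lifts to a loop in $L_{u}$ of class $\pm\delta_{e}$.

The complement of $\U|_{B}$ in $\X$ has dimension at most $5$. Hence there is a non-zero polynomial $P(x_{1},x_{2},x_{3},\lambda_{1},\lambda_{2},\lambda_{3})$ such that every point of $\X$ at which the $x_{i}$ are finite and $P\neq0$ lies in $\U|_{B}$. Fix $(e_{1},e_{2},e_{3})\in\{0,1\}^{3}$ and an integer $M>\max(1,\deg P)$, and expand $P$ in the variables
\[ z_{i}=x_{i}-e_{i},\qquad z_{i+3}=\lambda_{i}-e_{i}\qquad(i=1,2,3). \]
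On the set where $|z_{i}|=\epsilon^{M^{i}}$ for $i=1,\ldots,6$, the absolute values of the monomials occurring in $P$ are distinct powers of $\epsilon$. For small $\epsilon>0$ one term of $P$ is thus larger than all the others together, and $P$ has no zero on this set. Take the point $\lambda\in(0,1)^{3}$ with $|\lambda_{i}-e_{i}|=\epsilon^{M^{i+3}}$. Then $\lambda\in B(\cit)$, and $\U_{\lambda}$ contains a product of lifts of the three circles $|x_{i}-e_{i}|=\epsilon^{M^{i}}$. Therefore
\begin{equation}\label{corner} \delta_{e_{1}}\otimes\delta_{e_{2}}\otimes\delta_{e_{3}}\in I_{\lambda}. \end{equation}
Now $\Omega^{3}\cap B(\cit)$ is connected, being the complement of a proper analytic subset of $\Omega^{3}$. So \eqref{corner} holds at every point of it, for all eight choices of $(e_{1},e_{2},e_{3})$. This gives $V_{\lambda}\subset I_{\lambda}$ on $\Omega^{3}\cap B(\cit)$, and hence on all of the connected space $B(\cit)$.
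\end{proof}

\section{A criterion for non-divisibility}\label{sec-crit}

\begin{Set}\label{setup} Fix $a,b,c\in\cit$ algebraically independent over $\qit$. Let $k\subset F$ be the algebraic closures in $\cit$ of $\qit(a,b)$ and $\qit(a,b,c)$, and put
\[ A=L_{a}\times L_{b},\qquad X=A\times L_{c},\qquad T=H^{1}(L_{a},\zit)\otimes H^{1}(L_{b},\zit)\subset H^{2}(A,\zit). \]
We identify the function field of $\Lambda_{k}$ with $k(c)$. By a {\em base curve} we mean the normalization $u:S\to\Lambda_{k}$ of $\Lambda_{k}$ in a finite extension of $k(c)$ contained in $F$. It is a smooth affine curve over $k$, and we write $\pi:\E\to S$ for the pull-back of the Legendre family. The inclusion $k(S)\subset F$ defines a point $s\in S(F)$ lying over the generic point of $S$. We have $u(s)=c$, so the fiber of $A\times\E\to S$ over $s$ is $X$.
\end{Set}

\begin{Def} Let $S$ be a base curve, and let $Z$ be a codimension $2$ cycle on $A\times\E$ defined over $k$. We denote by $Z_{s}\in CH^{2}(X)$ its restriction to the fiber over $s$, and by
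\[ \theta(Z)\in T\otimes H^{2}(\E,\zit) \]
the indicated K\"unneth component of its class in $H^{4}(A\times\E,\zit)$.
\end{Def}

\noindent We will use cycle classes with supports (\cite{F} \S\S19.1--19.2). If $D$ is a closed subset of a smooth variety $Y$, then a codimension $2$ cycle on $Y$ with support in $D$ has a class in $H^{4}(Y,Y\setminus D;\zit)$. This class refines the usual one, depends only on the rational equivalence class of the cycle on $D$, and is compatible with restriction to a smooth divisor that meets the cycle properly.

\begin{Prop}\label{crit} If $Z_{s}$ is divisible by an integer $m\geq1$ in $CH^{2}(X)$, then $\theta(Z)$ is divisible by $m$ in $T\otimes H^{2}(\E,\zit)$.
\end{Prop}
\begin{proof} In this proof, cohomology has coefficients in $\zit/m$. By the coefficient sequence, we must show that $\theta(Z)$ maps to zero in $T\otimes H^{2}(\E)$. It is enough to do so after replacing $\E$ by $\E^{\circ}=\pi^{-1}(S^{\circ})$ for some non-empty Zariski open $S^{\circ}\subset S$. Indeed, the kernel of $H^{2}(\E)\to H^{2}(\E^{\circ})$ is generated by classes of fibers of $\pi$, and these are pulled back from $H^{2}(S)=0$.

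First, $Z_{s}$ is already divisible by $m$ in $CH^{2}(X_{F})$. For a relation over $\cit$ spreads out over a smooth $F$-variety, and we may restrict it to an $F$-point. So there are a cycle $\gamma$ on $X_{F}$ and a proper closed subset $D\subset X_{F}$, containing the supports of $Z_{s}$ and $\gamma$, such that $Z_{s}$ is rationally equivalent to $m\gamma$ on $D$. Since $X_{F}$ is the geometric generic fiber of the morphism of $\qit$-varieties $\X\to\Lambda^{3}$, the image of $D$ in $\X$ is not dense. Let $\U$ be the complement of its closure, and put $U=\U_{(a,b,c)}\subset X\setminus D$. Then
\begin{equation}\label{zero} \text{the class of $Z_{s}$ in $H^{4}(X,U)$ is zero.} \end{equation}

Let $B$ be as in Proposition \ref{tori}. It contains $(a,b,c)$, because it is defined over $\qit$. Let $S^{\circ}$ be the preimage of $B$ under $(a,b,u):S\to\Lambda^{3}$, put $Y=A\times\E^{\circ}$, and let $Y'\subset Y$ be the preimage of $\U$. The intersection of $Y'$ with the support of $Z$ is defined over $k$ and has empty fiber over $s$. After removing finitely many $k$-points from $S^{\circ}$, we may therefore assume that it is empty. Then $Z$ has a class $\zeta\in H^{4}(Y,Y')$.

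Both $Y$ and $Y'$ are fiber bundles over $S^{\circ}$, which has the homotopy type of a connected graph. Let $\mathcal{H}$ be the associated local system with stalk $H^{3}(X,U)$ at $s$. The Leray spectral sequences of $(Y,Y')$ and of $\E^{\circ}$ over $S^{\circ}$ give a commutative diagram with exact top row
\[ \begin{CD}
H^{1}(S^{\circ},\mathcal{H}) @>>> H^{4}(Y,Y') @>>> H^{4}(X,U)\\
@VVV @VVV @.\\
H^{1}(S^{\circ},T\otimes R^{1}\pi_{*}\zit/m) @>>> T\otimes H^{2}(\E^{\circ}) @.
\end{CD} \]
in which the vertical maps forget supports and then take the K\"unneth component along $T$. The middle one sends $\zeta$ to the image of $\theta(Z)$. By \eqref{zero}, $\zeta$ comes from $H^{1}(S^{\circ},\mathcal{H})$. So it suffices to see that the map of local systems $\mathcal{H}\to T\otimes R^{1}\pi_{*}\zit/m$ is zero. Its stalk at $s$ is the composition
\[ H^{3}(X,U)\to H^{3}(X)\to T\otimes H^{1}(L_{c})=\operatorname{Hom}(V_{(a,b,c)},\zit/m). \]
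A class coming from $H^{3}(X,U)$ vanishes on all $3$-cycles in $U$, and hence on $V_{(a,b,c)}$ by Proposition \ref{tori}.
\end{proof}

\section{Cycles from Kummer surfaces}\label{sec-kummer}

\subsection*{An elliptic pencil}
\noindent We keep Set-up \ref{setup}. For $\alpha\in k\setminus\{0,1\}$, define
\[ u_{\alpha}(t)=\frac{(t-1)(bt-\alpha)}{(\alpha-1)(b-1)\,t}, \]
and let $K_{\alpha}$ be the surface $y^{2}=x(x-1)(x-u_{\alpha}(t))$ in the variables $x$, $y$ and $t\neq 0$. It is a birational model of the Kummer surface of $L_{\alpha}\times L_{b}$, but we only need the following.

\begin{Lem}\label{kummer} There is a dominant rational map $L_{\alpha}\times L_{b}\dashrightarrow K_{\alpha}$, defined over $k$, under which $\frac{dx}{y}\wedge\frac{dt}{t}$ pulls back to a non-zero holomorphic $2$-form.
\end{Lem}
\begin{proof} Let $(x_{1},y_{1})$ and $(x_{2},y_{2})$ be the coordinates on $L_{\alpha}$ and $L_{b}$. Put $t=x_{1}/x_{2}$ and $w=y_{1}y_{2}/x_{2}$. Multiplying the equations of the two curves gives
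\[ tw^{2}=(x_{1}-1)(x_{1}-\alpha)(x_{1}-t)(x_{1}-bt). \]
We move the four roots $1,\alpha,t,bt$ to $0,1,u_{\alpha}(t),\infty$ by the substitution
\[ x=\frac{(\alpha-bt)(x_{1}-1)}{(\alpha-1)(x_{1}-bt)}. \]
Writing $x'$ for the derivative of $x$ with respect to $x_{1}$ at fixed $t$, we have
\begin{gather*}
x'=\frac{(\alpha-bt)(1-bt)}{(\alpha-1)(x_{1}-bt)^{2}},\qquad
x-1=\frac{(1-bt)(x_{1}-\alpha)}{(\alpha-1)(x_{1}-bt)},\\
x-u_{\alpha}(t)=\frac{(\alpha-bt)(1-bt)(x_{1}-t)}{(\alpha-1)(1-b)\,t\,(x_{1}-bt)}.
\end{gather*}
Choose $\kappa\in k^{*}$ with $\kappa^{2}=(\alpha-1)(1-b)$. These formulas show that $y=x'w/\kappa$ satisfies $y^{2}=x(x-1)(x-u_{\alpha}(t))$, which defines the map. Finally,
\[ \frac{dx}{y}\wedge\frac{dt}{t}=\kappa\,\frac{dx_{1}}{w}\wedge\frac{dt}{t}=-\kappa\,\frac{dx_{1}}{y_{1}}\wedge\frac{dx_{2}}{y_{2}}. \]
As this form is non-zero, the map is dominant.
\end{proof}

\noindent We also need to express $dt/t$ in terms of $u=u_{\alpha}(t)$. The relation between $t$ and $u$ reads $bt+\alpha/t=(\alpha-1)(b-1)u+\alpha+b$. Differentiating it gives
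\begin{equation}\label{dlog} \frac{dt}{t}=\frac{(\alpha-1)(b-1)\,du}{\sqrt{\Delta_{\alpha}(u)}},\qquad \Delta_{\alpha}(u):=\bigl((\alpha-1)(b-1)u+\alpha+b\bigr)^{2}-4\alpha b, \end{equation}
where $\sqrt{\Delta_{\alpha}(u)}$ stands for $bt-\alpha/t$.

\subsection*{Isogenies}
\noindent We now let $L_{\alpha}$ run through the isogeny class of $L_{a}$.

\begin{Prop}\label{many} For every $N\geq1$, there are a base curve $S$ and codimension $2$ cycles $Z_{1},\ldots,Z_{N}$ on $A\times\E$, defined over $k$, such that $\theta(Z_{1}),\ldots,\theta(Z_{N})$ are linearly independent over $\zit$.
\end{Prop}
\begin{proof} The quotients of $L_{a}$ by finite subgroups are defined over $k$. They have infinitely many $j$-invariants, since $j(n\tau)\to\infty$ as $n\to\infty$ for $\tau$ in the upper half plane. So $L_{\alpha}$ is isogenous to $L_{a}$ over $k$ for infinitely many $\alpha\in k\setminus\{0,1\}$. For fixed $u$, the expression $\Delta_{\alpha}(u)$ is a non-zero polynomial in $\alpha$, because $4\alpha b$ is not the square of a polynomial in $\alpha$. We can therefore choose $\alpha_{1},\ldots,\alpha_{N}$, one after another, so that each $L_{\alpha_{i}}$ is isogenous to $L_{a}$ and no two of the quadratic polynomials $\Delta_{\alpha_{i}}(u)$ have a common root.

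Choose $t_{i}\in F^{*}$ with $u_{\alpha_{i}}(t_{i})=c$, and let $S$ be the base curve with function field $k(c,t_{1},\ldots,t_{N})$. Let $\overline{\E}$ be a smooth projective compactification of $\E$ over $k$. The functions $x,y,t_{i}$ define a dominant rational map $\overline{\E}\dashrightarrow K_{\alpha_{i}}$. By \eqref{dlog}, the form $\frac{dx}{y}\wedge\frac{dt}{t}$ pulls back to
\[ \eta_{i}=\frac{(\alpha_{i}-1)(b-1)}{\sqrt{\Delta_{\alpha_{i}}(u)}}\;\frac{dx}{y}\wedge du. \]
These rational forms are linearly independent over $\cit$. Indeed, at a point of the smooth completion of $S$ lying over a root of $\Delta_{\alpha_{i}}$, the function $1/\sqrt{\Delta_{\alpha_{j}}(u)}$ has a pole if and only if $j=i$.

By Lemma \ref{kummer} and the choice of $\alpha_{i}$, the surface $A$ also dominates $K_{\alpha_{i}}$. Take a compositum of $k(A)$ and $k(\E)$ over $k(K_{\alpha_{i}})$, and a smooth projective model $W_{i}$ of it for which the generically finite maps
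\[ p_{i}:W_{i}\to A,\qquad q_{i}:W_{i}\to\overline{\E} \]
are morphisms. Fix a non-zero holomorphic $2$-form $\omega$ on $A$. By Lemma \ref{kummer},
\[ p_{i}^{*}\omega=\mu_{i}\,q_{i}^{*}\eta_{i}\qquad\text{for some }\mu_{i}\in\cit^{*}. \]
In particular $\eta_{i}$ is holomorphic on $\overline{\E}$, since a pole of $\eta_{i}$ would give a pole of $q_{i}^{*}\eta_{i}$. The kernel of $H^{2}(\overline{\E},\cit)\to H^{2}(\E,\cit)$ is spanned by classes of curves, which have type $(1,1)$. Hence the classes $[\eta_{i}]$ are linearly independent in $H^{2}(\E,\cit)$.

Let $Z_{i}$ be the restriction of $(p_{i},q_{i})_{*}[W_{i}]$ to $A\times\E$. As a correspondence, it sends $[\omega]$ to
\[ \bigl(q_{i*}p_{i}^{*}[\omega]\bigr)|_{\E}=\mu_{i}\deg(q_{i})\,[\eta_{i}]\in H^{2}(\E,\cit). \]
Now $[\omega]$ lies in $T\otimes\cit$, which is orthogonal to the other K\"unneth summands of $H^{*}(A,\cit)$. So this class is the image of $\theta(Z_{i})$ under the homomorphism
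\[ T\otimes H^{2}(\E,\zit)\to H^{2}(\E,\cit),\qquad \xi\otimes\beta\mapsto\Bigl(\int_{A}[\omega]\cup\xi\Bigr)\beta. \]
The $\theta(Z_{i})$ are therefore linearly independent.
\end{proof}

\section{Application}

\subsection*{Proof of Theorem \ref{main}} Suppose first that $n=3$ and $d=2$. Write $E_{1}\cong L_{a}$, $E_{2}\cong L_{b}$ and $E_{3}\cong L_{c}$. Then $a,b,c$ are algebraically independent, so we are in Set-up \ref{setup}, with $X=E_{1}\times E_{2}\times E_{3}$. Assume that $CH^{2}(X)/\ell$ is finite, of order $\ell^{\rho}$. Each group $\ell^{i}CH^{2}(X)/\ell^{i+1}CH^{2}(X)$ is a quotient of it, so
\begin{equation}\label{upper} |CH^{2}(X)/m|\leq m^{\rho}\qquad\text{whenever $m$ is a power of $\ell$.} \end{equation}

Take $S$ and $Z_{1},\ldots,Z_{N}$ as in Proposition \ref{many}, with $N=\rho+1$. The group $T\otimes H^{2}(\E,\zit)$ is finitely generated and the $\theta(Z_{i})$ are independent. So there are an integer $h\geq1$ and a homomorphism $T\otimes H^{2}(\E,\zit)\to\zit^{N}$ that sends each $\theta(Z_{i})$ to $h$ times the $i$th basis vector. By Proposition \ref{crit}, if an integral combination $\sum n_{i}(Z_{i})_{s}$ is divisible by $m$ in $CH^{2}(X)$, then $m$ divides every $hn_{i}$. The combinations with $0\leq n_{i}<m/h$ are thus distinct modulo $m$, and
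\[ |CH^{2}(X)/m|\geq(m/h)^{\rho+1}. \]
This contradicts \eqref{upper} when $m$ is a large power of $\ell$.

For $n>3$ we use induction. Put $Y=E_{1}\times\dots\times E_{n-1}$, let $p:Y\times E_{n}\to Y$ be the projection, and let $\sigma$ be its zero section. Since $\sigma^{*}p^{*}$ and $p_{*}\sigma_{*}$ are the identity, each of $CH^{d}(Y)/\ell$ and $CH^{d-1}(Y)/\ell$ injects into $CH^{d}(Y\times E_{n})/\ell$. If $2\leq d\leq n-1$, then $d$ or $d-1$ lies between $2$ and $n-2$, so one of these two groups is infinite. \qed

\end{document}
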